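\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}

\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{definition}[lemma]{Definition}

\numberwithin{equation}{section}

\renewcommand{\L}{\Lambda}
\newcommand{\N}{\mathbb{N}}
\newcommand{\KP}{{\rm KP}_R(\Lambda)}
\newcommand{\M}{\mathcal{M}}
\newcommand{\D}{\mathcal{D}}

\begin{document}

\title[The cycline uniqueness theorem]{A short proof of the cycline uniqueness theorem for Kumjian-Pask algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Clark, Gil Canto and Nasr-Isfahani showed that, for a row-finite $k$-graph $\L$ with no sources, every nonzero ideal of the Kumjian-Pask algebra $\KP$ meets the cycline subalgebra $\M$ nontrivially. We prove this in a few lines by looking at a shortest linear combination of paths in the ideal. No topology or groupoid model is needed. The same calculation shows that $\M$ is the commutant of the diagonal.
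\end{abstract}

\maketitle

\section{Introduction}

Leavitt path algebras \cite{AA,AMP} are rings presented by the vertices and edges of a directed graph, with relations borrowed from graph $C^*$-algebras. Replacing the graph by a $k$-graph $\L$ in the sense of \cite{KP} leads to the Kumjian-Pask algebras $\KP$ of Aranda Pino, Clark, an Huef and Raeburn \cite{ACaHR}. A uniqueness theorem for these algebras reduces the injectivity of a homomorphism to a test on a small set of elements. The two theorems of this kind in \cite{ACaHR} assume either that the homomorphism is graded or that $\L$ is aperiodic.

Clark, Gil Canto and Nasr-Isfahani removed both assumptions in \cite[Theorem 5.4]{CGN}: for any row-finite $k$-graph with no sources, injectivity can be tested on the \emph{cycline subalgebra} $\M$. They also showed that $\M$ is maximal commutative \cite[Theorem 4.6]{CGN}. The corresponding $C^*$-algebraic results are due to Brown, Nagy and Reznikoff \cite{BNR} and to Yang \cite{Y}, and Leavitt path algebras are treated in \cite{GN}.

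The proof of the uniqueness theorem in \cite{CGN} takes place in the infinite path space. The Baire category theorem supplies a `regular' path, a lemma adapted from \cite{BNR} compresses each monomial near that path, and an identification of the diagonal with an algebra of functions shows that the result is nonzero. Clark, Exel and Pardo \cite[Theorem 3.1]{CEP} streamlined this argument and extended it to Steinberg algebras, and Bongcawel, Cabardo and Clark \cite{BCC} have recently treated twisted Steinberg algebras. These proofs again combine a density statement with a compression. To apply them to $\KP$ one must also realize it as a Steinberg algebra and identify $\M$ with the algebra of the interior of the isotropy. In the groupoid setting, Hazrat and Li \cite{HL} gave a short proof of maximal commutativity.

Here we work directly with the generators. A nonzero ideal contains a nonzero linear combination $a=\sum r_\alpha s_\alpha$ of paths with a common source, and we take one with the fewest terms. If $\alpha x\neq\beta x$ for two of these paths and some infinite path $x$, then one multiplication on each side of $a$ deletes the term of $\alpha$ and keeps that of $\beta$. Minimality forbids this. So the paths in $a$ form cycline pairs, and $as_{\beta^*}$ is a nonzero element of the ideal lying in $\M$.

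Both starting points of this argument are old. Passing to an element without ghost paths and then shortening it goes back to Abrams and Aranda Pino \cite{AA}, and for $k$-graphs the passage is in \cite[Lemmas 4.2 and 4.3]{ACaHR}. Elements of minimal support are a standard tool for graded rings: \"Oinert and Lundstr\"om \cite[Theorem 3]{OL} and Gon\c{c}alves, \"Oinert and Royer \cite[Theorem 2.1]{GOR} use them, together with commutators, to show that ideals meet certain commutants. To reach $\M$ in that way, one has to arrange that the degree-zero component is diagonal, use the commutativity of the diagonal, and then identify its commutant with $\M$. Our observation is that minimizing over combinations of paths gives the cycline condition itself, so none of these steps is needed.

The plan of the paper is the following. Section 2 recalls the definitions and the existence theorem for $\KP$, which is the only result about this algebra that we quote. Section 3 contains three elementary lemmas. In Section 4 we define $\M$ and reprove that it is maximal commutative. The main result, Theorem \ref{thm:main}, is in Section 5. Its proof uses only Section 3 and the definition of $\M$.

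\section{Preliminaries}

We begin with the notation for paths, following \cite{KP,ACaHR}. A \emph{$k$-graph} is a countable category $\L$, with range and source maps $r$ and $s$, equipped with a functor $d:\L\to\N^k$ such that whenever $d(\lambda)=m+n$, there is exactly one factorization $\lambda=\mu\nu$ with $d(\mu)=m$ and $d(\nu)=n$. We write $\lambda(0,m):=\mu$ and call it an \emph{initial segment} of the path $\lambda$. Uniqueness of factorizations gives cancellation: $\alpha\gamma=\beta\gamma$ implies $\alpha=\beta$.

Put $\L^n:=d^{-1}(n)$, so that $\L^0$ is the set of vertices. For a vertex $v$ and a set $X$ of paths, $vX$ and $Xv$ consist of the members of $X$ with range $v$ and with source $v$, respectively. Throughout, $\L$ is \emph{row-finite with no sources}, meaning that every $v\L^n$ is finite and nonempty, and $R$ is a commutative ring with $1$.

An \emph{infinite path} $x$ is specified by its initial segments: paths $x(0,n)\in\L^n$, for $n\in\N^k$, such that $x(0,m)$ is an initial segment of $x(0,n)$ whenever $m\leq n$. We write $\L^\infty$ for the set of infinite paths and $v\L^\infty$ for those with $x(0,0)=v$. For $x\in s(\alpha)\L^\infty$, the infinite path $\alpha x$ is the one having every $\alpha\,x(0,n)$ as an initial segment. Each $x\in\L^\infty$ factors uniquely as $x(0,n)\sigma^n(x)$ with $\sigma^n(x)\in\L^\infty$. As there are no sources, every finite path is an initial segment of an infinite one.

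\begin{definition}
The \emph{Kumjian-Pask algebra} $\KP$ is the universal $R$-algebra with generators $s_\lambda$ and $s_{\lambda^*}$ for $\lambda\in\L$, where $s_v=s_{v^*}=:p_v$ for $v\in\L^0$, subject to the following relations:
\begin{enumerate}
\item[(KP1)] $p_vp_w=\delta_{v,w}p_v$ for $v,w\in\L^0$;
\item[(KP2)] $s_\lambda s_\mu=s_{\lambda\mu}$ and $s_{\mu^*}s_{\lambda^*}=s_{(\lambda\mu)^*}$ when $s(\lambda)=r(\mu)$;
\item[(KP3)] $s_{\lambda^*}s_\mu=\delta_{\lambda,\mu}p_{s(\lambda)}$ when $d(\lambda)=d(\mu)$;
\item[(KP4)] $p_v=\sum_{\lambda\in v\L^n}s_\lambda s_{\lambda^*}$ for $v\in\L^0$ and $n\in\N^k$.
\end{enumerate}
\end{definition}

The existence theorem \cite[Theorem 3.4]{ACaHR} provides three facts. The algebra $\KP$ is spanned by the elements $s_\mu s_{\nu^*}$ with $s(\mu)=s(\nu)$. It is $\mathbb{Z}^k$-graded, with $s_\mu s_{\nu^*}$ homogeneous of degree $d(\mu)-d(\nu)$. Finally, $rp_v\neq0$ for all $v\in\L^0$ and all nonzero $r\in R$.

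\section{Paths and the diagonal subalgebra}

In this section we record how the diagonal acts on linear combinations of paths. For $\mu\in\L$ put $p_\mu:=s_\mu s_{\mu^*}$. The \emph{diagonal subalgebra} $\D$ is the $R$-subalgebra generated by these elements. For a vertex $v$, put
\[
W_v:=\operatorname{span}_R\{s_\alpha:\alpha\in\L v\}.
\]
If $d(\lambda)\geq d(\mu)$, then factoring $\lambda$ at $d(\mu)$ and applying (KP3) gives
\begin{equation}\label{eq:basic}
s_{\mu^*}s_\lambda=
\begin{cases}
s_{\lambda'}&\text{if }\lambda=\mu\lambda',\\
0&\text{if }\lambda(0,d(\mu))\neq\mu.
\end{cases}
\end{equation}
So $p_\mu s_\lambda$ equals $s_\lambda$ in the first case and $0$ in the second.

The first two lemmas are essentially contained in \cite[Lemmas 4.2 and 4.3]{ACaHR}; we include their proofs.

\begin{lemma}\label{lem:indep}
The elements $s_\alpha$, $\alpha\in\L$, are linearly independent over $R$.
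\end{lemma}

\begin{proof}
Suppose $\sum_\alpha r_\alpha s_\alpha=0$ and fix $\beta$. Take the homogeneous component of degree $d(\beta)$ and multiply it on the left by $s_{\beta^*}$. By (KP3) we get $r_\beta p_{s(\beta)}=0$, so $r_\beta=0$.
\end{proof}

\begin{lemma}\label{lem:real}
Let $b\in\KP$. For all sufficiently large $m\in\N^k$ there is a finite set $E\subseteq\L^m$ such that $b=\sum_{\lambda\in E}(bs_\lambda)s_{\lambda^*}$ and $bs_\lambda\in W_{s(\lambda)}$ for every $\lambda\in E$.
\end{lemma}

\begin{proof}
Write $b=\sum_i r_is_{\mu_i}s_{\nu_i^*}$ with $s(\mu_i)=s(\nu_i)$, and let $m\geq d(\nu_i)$ for all $i$. Take $E=\bigcup_i r(\nu_i)\L^m$. Then $b=b\sum_{\lambda\in E}s_\lambda s_{\lambda^*}$ by (KP4), and $bs_\lambda\in W_{s(\lambda)}$ by \eqref{eq:basic}.
\end{proof}

\begin{lemma}\label{lem:cut}
Let $a=\sum_{\alpha\in F}r_\alpha s_\alpha$ with $F\subseteq\L v$ finite. Let $x\in v\L^\infty$, $\mu\in\L^n$ and $\gamma=x(0,n)$. Then
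\[
p_\mu\,a\,s_\gamma=\sum_{\alpha\in F,\ (\alpha x)(0,n)=\mu}r_\alpha s_{\alpha\gamma},
\]
and the paths $\alpha\gamma$, $\alpha\in F$, are distinct.
\end{lemma}

\begin{proof}
The path $\alpha\gamma$ is an initial segment of $\alpha x$ of degree at least $n$, so \eqref{eq:basic} gives the formula. The paths are distinct by cancellation.
\end{proof}

\section{The cycline subalgebra}

We now introduce the subalgebra of \cite{BNR,CGN} and compute the commutant $\D'$ of $\D$ in $\KP$. A reader interested only in the uniqueness theorem can go to Section 5 after the next definition.

\begin{definition}\label{def:cycline}
Two paths $\alpha,\beta$ with the same source $v$ form a \emph{cycline pair} if
\[
\alpha x=\beta x\quad\text{for every }x\in v\L^\infty.
\]
The \emph{cycline subalgebra} $\M$ is the $R$-subalgebra of $\KP$ generated by the elements $s_\alpha s_{\beta^*}$ for which $(\alpha,\beta)$ is a cycline pair.
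\end{definition}

This is the third of the three equivalent conditions that define cycline pairs in \cite[Proposition 4.1 and Definition 4.2]{CGN}. We do not need the other two, but Remark \ref{rem:equiv} verifies the equivalence.

\begin{theorem}[{\cite[Theorem 4.6]{CGN}}]\label{thm:masa}
The algebra $\M$ is commutative and equals $\D'$. Consequently it is maximal among the commutative subalgebras of $\KP$.
\end{theorem}

\begin{proof}
Let $u=s_\alpha s_{\beta^*}$ with $(\alpha,\beta)$ cycline. If an infinite path $x$ has the form $\beta y$, then also $x=\alpha y$. Hence, for $x\in\L^\infty$ and $n\geq d(\beta)$, equation \eqref{eq:basic} gives
\[
u\,s_{x(0,n)}=
\begin{cases}
s_{x(0,\,n+d(\alpha)-d(\beta))}&\text{if }x(0,d(\beta))=\beta,\\
0&\text{otherwise.}
\end{cases}
\]
Let $w=s_\mu s_{\nu^*}$ with $(\mu,\nu)$ cycline, and let $n\geq d(\beta)+d(\nu)$. Applying this formula twice shows that $uw\,s_{x(0,n)}=wu\,s_{x(0,n)}$. Indeed, both sides equal $s_{x(0,\,n+d(\alpha)-d(\beta)+d(\mu)-d(\nu))}$ if $\beta$ and $\nu$ are both initial segments of $x$, and both vanish otherwise. Every path in $\L^n$ has the form $x(0,n)$, so $uw-wu=0$ by Lemma \ref{lem:real}. Thus $\M$ is commutative. It contains $\D$, because each $(\mu,\mu)$ is cycline, and so $\M\subseteq\D'$.

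Conversely, let $b\in\D'$ and write $b=\sum_{\beta\in E}(bs_\beta)s_{\beta^*}$ as in Lemma \ref{lem:real}. Fix $\beta\in E$ and write $a:=bs_\beta=\sum_{\alpha\in F}r_\alpha s_\alpha$, with $F\subseteq\L s(\beta)$ and all $r_\alpha\neq0$. Given $x\in s(\beta)\L^\infty$ and $n\in\N^k$, put $\gamma=x(0,n)$ and $\mu=(\beta x)(0,n)$. Then
\[
p_\mu as_\gamma=p_\mu bs_{\beta\gamma}=bp_\mu s_{\beta\gamma}=bs_{\beta\gamma}=as_\gamma.
\]
By Lemmas \ref{lem:cut} and \ref{lem:indep}, we have $(\alpha x)(0,n)=(\beta x)(0,n)$ for every $\alpha\in F$. Since $x$ and $n$ were arbitrary, each $(\alpha,\beta)$ is cycline. So $(bs_\beta)s_{\beta^*}\in\M$, and therefore $b\in\M$.

Finally, a commutative subalgebra containing $\M$ lies in $\D'=\M$.
\end{proof}

\begin{remark}\label{rem:equiv}
Suppose $R\neq0$ and $s(\alpha)=s(\beta)$, and put $u=s_\alpha s_{\beta^*}$ and $u^*=s_\beta s_{\alpha^*}$. The other two conditions in \cite{CGN} are:
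\begin{enumerate}
\item[(1)] $p_{\alpha\gamma}=p_{\beta\gamma}$ for every $\gamma\in s(\alpha)\L$;
\item[(2)] $uu^*=u^*u$ and $u\in\D'$.
\end{enumerate}
A cycline pair satisfies (2) by Theorem \ref{thm:masa}. If (2) holds, then $p_{\alpha\gamma}=up_{\beta\gamma}u^*=p_{\beta\gamma}u^*u=p_{\beta\gamma}$, which is (1). Now assume (1), take $x\in s(\alpha)\L^\infty$ and $n\in\N^k$, and put $\gamma=x(0,n)$ and $\mu=(\beta x)(0,n)$. Then $s_{\alpha\gamma}=p_{\beta\gamma}s_{\alpha\gamma}$ and $p_\mu p_{\beta\gamma}=p_{\beta\gamma}$, so $p_\mu s_{\alpha\gamma}=s_{\alpha\gamma}\neq0$. By \eqref{eq:basic} we get $(\alpha x)(0,n)=\mu$, and so the pair is cycline.
\end{remark}

\section{The uniqueness theorem}

In this section we prove the main result and deduce the Cuntz-Krieger uniqueness theorem from its proof.

\begin{theorem}[{\cite[Theorem 5.4]{CGN}}]\label{thm:main}
For every row-finite $k$-graph $\L$ with no sources and every commutative ring $R$ with $1$, a ring homomorphism $\Phi:\KP\to A$ is injective precisely when its restriction to $\M$ is injective.
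\end{theorem}

\begin{proof}
Suppose that $I:=\ker\Phi$ is nonzero. We must show that $I\cap\M\neq0$.

By Lemma \ref{lem:real}, the ideal $I$ contains a nonzero element of $\bigcup_{v\in\L^0}W_v$. Among all such elements choose
\[
a=\sum_{\alpha\in F}r_\alpha s_\alpha,\qquad F\subseteq\L v,\quad r_\alpha\neq0,
\]
with $|F|$ as small as possible, and fix $\beta\in F$.

Given $x\in v\L^\infty$ and $n\in\N^k$, put $\gamma=x(0,n)$ and $\mu=(\beta x)(0,n)$. By Lemma \ref{lem:cut},
\[
p_\mu\,a\,s_\gamma=\sum_{\alpha\in F,\ (\alpha x)(0,n)=(\beta x)(0,n)}r_\alpha s_{\alpha\gamma}\ \in\ I\cap W_{s(\gamma)}.
\]
The paths in this sum are distinct and include $\beta\gamma$, so the sum is nonzero by Lemma \ref{lem:indep}. By minimality it runs over all of $F$. Since $x$ and $n$ were arbitrary, $(\alpha,\beta)$ is a cycline pair for every $\alpha\in F$.

Hence $as_{\beta^*}=\sum_{\alpha\in F}r_\alpha s_\alpha s_{\beta^*}$ belongs to $I\cap\M$. It is nonzero because $(as_{\beta^*})s_\beta=a$.
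\end{proof}

Call an infinite path $x$ \emph{aperiodic} if the shifts $\sigma^n(x)$, $n\in\N^k$, are all different, and call $\L$ \emph{aperiodic} if each $v\L^\infty$ contains such a path. In this case the element $a$ above has only one term.

\begin{corollary}[{\cite[Theorem 4.7]{ACaHR}}]
Suppose that $\L$ is aperiodic. Then every non-injective ring homomorphism $\Phi:\KP\to A$ annihilates $rp_v$ for some vertex $v$ and some nonzero $r\in R$.
\end{corollary}

\begin{proof}
Take $a$, $F$, $v$ and $\beta$ as in the proof of Theorem \ref{thm:main}, and let $x\in v\L^\infty$ be aperiodic. For $\alpha\in F$, applying $\sigma^{d(\alpha)+d(\beta)}$ to $\alpha x=\beta x$ gives $\sigma^{d(\beta)}(x)=\sigma^{d(\alpha)}(x)$. Thus $d(\alpha)=d(\beta)$, and then $\alpha x=\beta x$ forces $\alpha=\beta$. So $a=r_\beta s_\beta$, and $r_\beta p_v=s_{\beta^*}a\in\ker\Phi$.
\end{proof}

\end{document}
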